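# Hadamard's inequality for immanants, and partial bijections

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The aim of this paper is to find how long the first row of a Young diagram may be if its immanant is to satisfy Hadamard's inequality.

Let $\chi^\lambda$ be the irreducible character of $\mathfrak S_n$ indexed by $\lambda\vdash n$, let $f^\lambda$ be its degree, and put $\hat\chi^\lambda=\chi^\lambda/f^\lambda$. The *normalized immanant* of an $n\times n$ matrix $A$ is
$$d_\lambda(A)=\sum_{\sigma\in\mathfrak S_n}\hat\chi^\lambda(\sigma)\prod_i a_{i,\sigma(i)} .\tag{1.1}$$
We call $\lambda$ a *Hadamard partition* if
$$d_\lambda(A)\le a_{11}a_{22}\cdots a_{nn}\tag{1.2}$$
for every Hermitian positive semidefinite $A$ (we write $A\ge0$). For the determinant, (1.2) is Hadamard's inequality. For the permanent, the opposite inequality holds [10].

Let $\xi=0.7968\ldots$ be the root of $1-\xi=e^{-2\xi}$ in $(0,1)$, and put
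$$\kappa=\big(\xi(1-\xi)\big)^{-1/2}=2.485\ldots\tag{1.3}$$
The *rank* of $\lambda$ is the number of diagonal boxes in its diagram. We will show that, for fixed $\varepsilon>0$ and large $n$:

- no partition with $\lambda_1\ge(\kappa+\varepsilon)\sqrt n$ is Hadamard;
- every partition with $\lambda_1\le(\kappa-\varepsilon)\sqrt n$ and rank at most $n^{1/120}$ is Hadamard.

Thus the greatest length of the first row among all Hadamard partitions of $n$ is $(\kappa+o(1))\sqrt n$.

The question of which immanants satisfy (1.2) has been studied mainly for hooks, that is, in rank one. See Grone, Merris and Watkins [2], Grone and Merris [1], Johnson and Pierce [7], and Heyfron [4]. It is known that for each $k$ there is a least $N_k$ such that $(k,1^{n-k})$ is Hadamard for all $n\ge N_k$. To our knowledge, the asymptotics of $N_k$ had not been determined. Our result gives
$$N_k=\big(\xi(1-\xi)+o(1)\big)k^2=(0.1619\ldots+o(1))\,k^2 .\tag{1.4}$$

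By [10], inequality (1.2) is stronger than Lieb's conjectured bound $d_\lambda\le\operatorname{per}$ [8]. That bound was proved for hooks in [3] and for many other shapes by Pate [13]. Sra [14] has recently announced it for all shapes. We do not use these results. Our classification is not complete: diagrams of large rank and the window $\lambda_1\sim\kappa\sqrt n$ remain open.

To prove (1.2), we split off the long columns of $\lambda$ as determinants and expand the remaining immanant over partial bijections. As in the calculus of partial permutations of Ivanov and Kerov [6], each term carries its support, and averaging over subsets multiplies it by a ratio of falling factorials. The constant $\kappa$ comes from the large eigenvalues of $A$. The rest of the spectrum is controlled by the determinants.

## 2. The constant $\kappa$

Write $(a)_m=a(a-1)\cdots(a-m+1)$. We denote identity matrices by $\mathbf 1$, and the number of standard tableaux of skew shape $\lambda/\tau$ by $f^{\lambda/\tau}$.

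**Lemma 2.1.** *As the integer $a$ tends to infinity,*
$$\max_{1\le m\le a}\big(m!\,(a)_m\big)^{1/m}=(\kappa^{-2}+o(1))\,a^2 .$$

*Proof.* For $m\le\sqrt a$ the expression is at most $am=o(a^2)$. For $m>\sqrt a$, Stirling's formula shows that it equals $a^2e^{g(m/a)+o(1)}$ uniformly, where
$$g(t)=\log t-\frac{1-t}{t}\log(1-t)-2,\qquad g'(t)=\frac{2t+\log(1-t)}{t^2}.$$
The maximum of $g$ on $(0,1]$ is $g(\xi)=\log\xi-2\xi=\log\xi(1-\xi)$. ∎

**Proposition 2.2.** *Let $\lambda\vdash n$, and let $A$ be the direct sum of the $m\times m$ matrix of ones and the identity matrix of order $n-m$. Then*
$$d_\lambda(A)\ge \frac{m!\,(\lambda_1)_m}{(n)_m}.$$

*Proof.* Summing $\hat\chi^\lambda$ over $\mathfrak S_m$ gives $d_\lambda(A)=m!\,f^{\lambda/(m)}/f^\lambda$. The dimension formula and the tableau formula for shifted Schur functions [12] give
$$(n)_m\frac{f^{\lambda/(m)}}{f^\lambda}=\sum_{i_1\ge\dots\ge i_m}\lambda_{i_1}(\lambda_{i_2}-1)\cdots(\lambda_{i_m}-m+1).$$
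In each product the first factor is non-negative, and each factor is at least the previous one minus one. A product containing a negative factor therefore contains a zero. So all summands are non-negative, and we keep the one with $i_1=\dots=i_m=1$. ∎

## 3. Partial bijections

We write $\|X\|$ for the operator norm, $\|X\|_2$ for the Frobenius norm, and $X_S$ for the principal submatrix on a set $S$.

Let $P_\lambda$ be the isotypic orthogonal projection in the $n$th tensor power of a Hilbert space. Then
$$d_\lambda\big(\langle x_i,y_j\rangle\big)=\frac{n!}{(f^\lambda)^2}\,\big\langle P_\lambda(x_1\otimes\dots\otimes x_n),\,y_1\otimes\dots\otimes y_n\big\rangle .$$
This classical formula shows that $d_\lambda(A)\ge0$ for $A\ge0$, and that
$$\big|d_\lambda(\langle x_i,y_j\rangle)\big|^2\le d_\lambda(\langle x_i,x_j\rangle)\;d_\lambda(\langle y_i,y_j\rangle).\tag{3.1}$$
It also gives $|\operatorname{per}Z|\le\|Z\|^q$ for a matrix $Z$ of order $q$.

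By a *partial bijection* of a finite set $S$ we mean a bijection $\varphi:I\to J$ between subsets of $S$ which has no fixed points. The empty bijection is allowed, and $I\cup J$ is called the *support* of $\varphi$. In sums over $\varphi$, the letters $I,J$ always denote its domain and range. Put $X^\varphi=\prod_{i\in I}x_{i,\varphi(i)}$.

The graph of $\varphi$ is a disjoint union of directed cycles and $|I\setminus J|$ directed paths. The ends of the paths form the symmetric difference $I\triangle J$.

**Lemma 3.1.** *Let $X$ be a matrix with non-negative entries, $x=\|X\|_2$, and let $y$ be a non-negative vector. If $p\ge0$ and $px\le1/2$, then*
$$\sum_\varphi X^\varphi\,p^{|I\cap J|}\prod_{i\in I\triangle J}y_i\le\exp\big(2x|y|^2+p^2x^2\big).$$

*Proof.* The weight of $\varphi$ is the product of the weights of its components. So the sum is at most the exponential of the total weight of all paths and cycles. Paths with $s\ge1$ arcs contribute at most $p^{s-1}y^{\mathsf T}X^sy\le x|y|^2(px)^{s-1}$. Cycles of length $s\ge2$ contribute at most $p^s\operatorname{tr}X^s/s\le(px)^s/s$. Now sum over $s$. ∎

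**Lemma 3.2.** *Let $\nu\vdash|S|$, let $H\ge0$ be indexed by $S$, and let $B$ have zero diagonal. Put $m_I=d_\nu(\mathbf 1_I\oplus H_{S\setminus I})$. Then*
$$|d_\nu(H+B)|\le\sum_\varphi|B^\varphi|\sqrt{m_I\,m_J}.$$

*Proof.* The coefficient of $B^\varphi$ in $d_\nu(H+B)$ is
$$\sum_{\sigma\supset\varphi}\hat\chi^\nu(\sigma)\prod_{i\notin I}h_{i,\sigma(i)}.$$
Let $H$ be the Gram matrix of vectors $v_i$, and take orthonormal vectors $e_i$, $i\in I$, orthogonal to all of them. Put $x_i=y_{\varphi(i)}=e_i$ for $i\in I$. Put $x_i=v_i$ for $i\notin I$ and $y_j=v_j$ for $j\notin J$. The coefficient equals $d_\nu(\langle x_i,y_j\rangle)$, and (3.1) applies. ∎

**Lemma 3.3.** *Let $X,Y$ have non-negative entries and zero diagonals, with $\|Y\|_2\le\delta\le1/2$. Then*
$$\operatorname{per}(\mathbf 1+X+Y)\le e^{\delta^2}\sum_\varphi X^\varphi(2\delta)^{|I\setminus J|}.$$

*Proof.* The coefficient of $X^\varphi$ is a sum over bijections $S\setminus I\to S\setminus J$, weighted by the entries of $\mathbf 1+Y$. Such a bijection consists of fixed points, cycles, and paths leading from $J\setminus I$ to $I\setminus J$.

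The paths contribute at most the permanent of a submatrix of order $|I\setminus J|$ of $Z=Y+Y^2+\cdots$, and $\|Z\|\le2\delta$. The cycles contribute at most $e^{\delta^2}$, by Lemma 3.1 with $p=1$ and $y=0$. ∎

## 4. Columns and rows of a diagram

We begin with a quantitative form of Hadamard's inequality for the determinant.

**Lemma 4.1.** *Let $0\le H\le L\mathbf 1$, and let $B$ be the off-diagonal part of $H$. Then*
$$\det H\le\exp\Big(-\frac{\|B\|_2^2}{2L^2}\Big)\prod_ih_{ii}.$$

*Proof.* We may assume that $H$ is invertible. Put $H_t=H-(1-t)B$, so that $0<H_t\le L\mathbf 1$ for $0\le t\le1$. The function $\log\det H_t$ has derivative zero at $t=0$. Its second derivative is $-\|H_t^{-1/2}BH_t^{-1/2}\|_2^2\le-\|B\|_2^2/L^2$. ∎

The next statement removes a long column at the price of a small perturbation of the matrix. The immanant of the empty diagram is $1$.

**Proposition 4.2.** *Let $\lambda^-$ be obtained from $\lambda$ by deleting its first column, of length $\ell$, and put $s=(\ell+1)^{1/\ell}-1$. Let $A$ be the Gram matrix of $v_1,\dots,v_n$. Given an $\ell$-set $U$, let $\Gamma^U$ be the Gram matrix of the projections of $v_i$, $i\notin U$, onto the span of $\{v_u:u\in U\}$. Then*
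$$d_\lambda(A)\le\mathbb E\big[\det A_U\cdot d_{\lambda^-}(A_{U^c}+s\Gamma^U)\big],$$
*where $U$ is uniformly distributed.*

*Proof.* Let $z_1,z_2,\dots$ be independent standard complex Gaussian linear functionals. For a set $K$ of indices put $D_K=\det[z_a(v_i)]_{a\le|K|,\,i\in K}$. We use the formula
$$d_\lambda(A)=\mathbb E\prod_c\frac{|D_{K_c}|^2}{\lambda'_c!},\tag{4.1}$$
where $K_1,K_2,\dots$ are the columns of a uniformly random bijective filling of $\lambda$.

To check it, fix a filling with row group $\mathcal R$ and column group $\mathcal C$. By Wick's formula, the Gaussian mean of $\prod_c|D_{K_c}|^2$ is the value of the linear functional $\sigma\mapsto\prod_ia_{i,\sigma(i)}$ on
$$\sum_{\pi,\pi'\in\mathcal C,\ \rho\in\mathcal R}\operatorname{sgn}(\pi\pi')\,\pi'\rho\pi .$$
The average of this element over conjugations is central, belongs to the block of $\lambda$, and has coefficient $|\mathcal C|$ at the identity. It therefore equals $|\mathcal C|\sum_\sigma\hat\chi^\lambda(\sigma)\sigma$, which proves (4.1).

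Now fix $K_1=U$. We may assume that the vectors $v_u$ are independent, since otherwise $D_U=0$. Then $|D_U|^2=\det A_U\,|\det Z|^2$, where $Z$ is the matrix of values of $z_1,\dots,z_\ell$ on an orthonormal basis of their span.

Polynomials in $Z$ split into orthogonal $GL_\ell\times GL_\ell$-modules $\mathcal P_\tau$, homogeneous of degree $|\tau|$. By the Capelli identity [5], the operator $\det(\partial)\det Z$ acts on $\mathcal P_\tau$ by the scalar
$$\prod_{i=1}^\ell(\tau_i+\ell-i+1)\le\ell!\prod_{i=1}^\ell\Big(1+\frac1{\ell-i+1}\Big)^{\tau_i}\le\ell!\,(\ell+1)^{|\tau|/\ell}.$$
The last step is Chebyshev's sum inequality. Since $\det(\partial)$ is adjoint to multiplication by $\det Z$, every polynomial $g$ satisfies
$$\mathbb E\,|\det Z\cdot g(Z)|^2\le\ell!\;\mathbb E\,\big|g(\sqrt{1+s}\,Z)\big|^2 .$$
Apply this to $g=\prod_{c\ge2}D_{K_c}$, keeping the other Gaussian coordinates fixed. Rescaling $Z$ amounts to replacing the Gram matrix $A_{U^c}$ by $A_{U^c}+s\Gamma^U$. It remains to use (4.1) for $\lambda^-$. ∎

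One may also remove columns without perturbing the matrix, at the price of a numerical factor. The standard facts about characters used below can be found in [9].

**Proposition 4.3.** *Let $\lambda\vdash n$ have rank $r$, and let $\nu$ be obtained by deleting its first $r$ columns. For $A\ge0$,*
$$d_\lambda(A)\le(n+1)^{2r^2}\,\mathbb E\Big[d_\nu(A_S)\prod_{c=1}^r\det A_{U_c}\Big].$$
*Here $(U_1,\dots,U_r,S)$ is a uniformly random ordered partition of $\{1,\dots,n\}$ with $|U_c|=\lambda'_c$.*

*Proof.* By Pieri's rule, $\chi^\lambda$ occurs in the character induced from $\operatorname{sgn}\otimes\dots\otimes\operatorname{sgn}\otimes\chi^\nu$. The mean on the right is the normalized immanant of this induced character. All its constituents have non-negative immanants. So the inequality holds with the ratio of the degrees as the factor. By the hook formula this ratio is
$$\prod_{c\le r}\ \prod_{i\le\lambda'_c}\Big(1+\frac{\lambda_i-c}{\lambda'_c-i+1}\Big).$$
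In each column the rows $i\le r$ contribute at most $n^r$. The other rows have $\lambda_i\le r$ and contribute at most $\prod_{t\le n}(1+r/t)\le(n+1)^r$. ∎

**Proposition 4.4.** *Let $\nu\vdash k$ have at most $r$ rows, and suppose that $m!\,(\nu_1+r)_m\le M^m$ for all $m\ge0$. Then, for every $G\ge0$ of order $j\le k$,*
$$d_\nu(G\oplus\mathbf 1)\le\frac{r!\,M^{j+\binom r2}}{(k)_j}\prod_ig_{ii}.$$

*Proof.* Restricting $\chi^\nu$ to $\mathfrak S_j$ and decomposing the regular character of $\mathfrak S_j$, we get
$$d_\nu(G\oplus\mathbf 1)=\sum_{\tau\vdash j}\frac{f^{\nu/\tau}f^\tau}{f^\nu}\,d_\tau(G),\qquad\prod_ig_{ii}=\sum_{\tau\vdash j}\frac{(f^\tau)^2}{j!}\,d_\tau(G).$$
Since $d_\tau(G)\ge0$, it suffices to compare the coefficients for $\tau\subset\nu$.

Put $a_i=\nu_i+r-i$ and $m_l=\tau_l+r-l$ for $i,l\le r$. The determinantal formula for $f^{\nu/\tau}$ gives
$$(k)_j\frac{f^{\nu/\tau}}{f^\nu}=\frac{\det[(a_i)_{m_l}]}{\prod_{i<l}(a_i-a_l)}\le r!\prod_l(\nu_1+r)_{m_l}.$$
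Moreover, $j!/f^\tau\le\prod_lm_l!$ and $\sum_lm_l=j+\binom r2$. Multiplying the two bounds proves the claim. ∎

## 5. Matrices close to the identity

In Sections 5 and 6 we fix $\varepsilon\in(0,1)$, put $R=n^{1/120}$, and take $n$ sufficiently large. The partition $\lambda\vdash n$ has rank $r\le R$ and $\lambda_1\le(\kappa-\varepsilon)\sqrt n$. All constants depend only on $\varepsilon$, and all estimates are uniform in $\lambda$ and $A$.

At most $r\lambda_1\le3R\sqrt n$ boxes lie outside the first $r$ columns. Hence
$$\ell:=\lambda_1'\ge\frac n{2R}.\tag{5.1}$$
Let $A\ge0$ have unit diagonal, and put $x=\|A-\mathbf 1\|_2$.

**Proposition 5.1.** *If $0<x<1/(20R^2)$, then $d_\lambda(A)<1$.*

*Proof.* By (5.1), the value of $\hat\chi^\lambda$ on a transposition is
$$\frac{\sum_i\lambda_i(\lambda_i-1)-\sum_c\lambda'_c(\lambda'_c-1)}{n(n-1)}\le\frac{n\lambda_1-\ell(\ell-1)}{n(n-1)}\le-\frac1{5R^2}.\tag{5.2}$$
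So the transpositions contribute at most $-x^2/(10R^2)$ to (1.1).

Permutations whose non-trivial cycles have type $\rho\vdash j$ contribute at most $x^j/z_\rho$ in absolute value, where $z_\rho$ is the centralizer order in $\mathfrak S_j$. Since $\sum_{\rho\vdash j}1/z_\rho=1$,
$$d_\lambda(A)\le1-\frac{x^2}{10R^2}+\sum_{j\ge3}x^j\le1-\frac{x^2}{10R^2}+2x^3<1 .\qquad∎$$

**Proposition 5.2.** *If $1/(20R^2)\le x\le R^{11}$, then $d_\lambda(A)<1$.*

*Proof.* Apply Proposition 4.2 successively to all columns of length at least $\sqrt n$. There are at most $R$ of them, and for each we have $s\le n^{-1/2}\log n$. The remaining diagram $\mu$ has $k\le4R\sqrt n$ boxes. Put
$$\delta=9R(x+1)^3n^{-1/2}\log n=O(R^{34}n^{-1/2}\log n).$$

We claim that at every stage the current matrix has the form $H=A_S+\Delta$, where $\Delta\ge0$ and $\operatorname{tr}\Delta\le\delta$. Suppose that this holds so far. Then $\|H-\mathbf 1\|_2\le y:=x+1$. Write $H$ as the Gram matrix of vectors $v_i$, and let $U\subset S$ be the next column. Split the span of the vectors $v_u$ according to the spectrum of $\sum_{u\in U}v_uv_u^*$, whose non-zero eigenvalues are those of $H_U$.

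At most $4y^2$ of these eigenvalues are less than $1/2$. Each corresponding eigenvector contributes at most $\|H\|\le1+y$ to $\operatorname{tr}\Gamma^U$. The other eigenvectors together contribute at most
$$2\sum_{i\in S\setminus U,\ u\in U}|h_{iu}|^2\le y^2 .$$
Thus $\operatorname{tr}\Gamma^U\le9y^3$. Each step adds at most $\delta/R$ to the trace of $\Delta$, and the claim follows.

By Hadamard's inequality, each determinant after the first is at most $e^\delta$. Let $X$ and $Y$ consist of the absolute values of the off-diagonal entries of $A$ and $\Delta$. At the last stage Lemma 3.3 gives
$$d_\mu(A_S+\Delta)\le e^\delta\operatorname{per}(\mathbf 1+X_S+Y)\le e^{2\delta}\,\Xi(S),\qquad \Xi(S)=\sum_{\varphi:\ I\cup J\subset S}X^\varphi(2\delta)^{|I\setminus J|}.$$
Now let $U$ be the first column. Since $\det A_U\le1\le\Xi(S)$,
$$d_\lambda(A)\le e^{(R+2)\delta}\big(\mathbb E\det A_U+\mathbb E\,\Xi(S)-1\big).\tag{5.3}$$

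The set $S$ is a uniform $k$-set. It contains a given $j$-set with probability at most $p^j$, where $p=k/n\le4R/\sqrt n$. Lemma 3.1 with $y_i=p\sqrt{2\delta}$ yields
$$\mathbb E\,\Xi(S)\le\exp(4\delta xnp^2+p^2x^2)=1+O(R^{47}n^{-1/2}\log n)=1+o(R^{-6}).$$

Finally, apply Lemma 4.1 with $L=1+x$, together with the bound $e^{-t}\le1-t/2$ for $0\le t\le1$. By (5.1),
$$\mathbb E\det A_U\le1-\frac{\ell(\ell-1)}{n(n-1)}\cdot\frac{x^2}{4(1+x)^2}\le1-cR^{-6}$$
with $c>0$. Since $R\delta=o(R^{-6})$, the right-hand side of (5.3) is less than $1$. ∎

## 6. Matrices far from the identity

We use the diagram $\nu$ and the random partition $(U_1,\dots,U_r,S)$ from Proposition 4.3. The diagram $\nu$ has at most $r$ rows, and $\nu_1+r=\lambda_1$. Put
$$k=|\nu|\le3R\sqrt n,\qquad p=k/n,\qquad D=\prod_{c=1}^r\det A_{U_c}.$$
The letter $Q$ denotes a factor $\exp(O(R^2\log n))$ which may change from line to line.

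By Lemma 2.1, there is a constant $\theta\in(0,1)$ such that
$$m!\,(\lambda_1)_m\le(\theta n)^m\qquad\text{for all }m\ge0.\tag{6.1}$$
This is the only place in the proof of (1.2) where the exact value of $\kappa$ is needed. Fix constants $\theta<\theta_2<\theta_1<1$.

Let $L=R^2$. Write $A=G+A'$, where $G$ is the part of the spectral decomposition of $A$ with eigenvalues greater than $L$. Let $B$ be the off-diagonal part of $A'$, and put
$$w_i=g_{ii}\in[0,1],\qquad W=\sum_iw_i,\qquad b=\|B\|_2 .$$
Since $0\le A'\le L\mathbf 1$ and $a'_{ii}=1-w_i$, we have
$$\operatorname{rank}G\le W/L,\qquad\sum_j|b_{ij}|^2\le L\quad\text{for all }i,\qquad x\le W+b.\tag{6.2}$$

**Lemma 6.1.** *There is a constant $c>0$ such that, for every set $K$ with $|K|\le k$,*
$$\mathbb E[D\mid K\subset S]\le Q\exp\Big(o(1)W-\frac{cb^2}{R^6}+\frac{|K|}{R^4}\Big)\prod_{i\notin K}(1-\theta_1w_i).$$

*Proof.* For any set $U$ put $H=A'_U+\mathbf 1/n$. As $\|G\|\le n$ and $\|H^{-1}\|\le n$,
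$$\det A_U\le\det(G_U+H)\le(1+n^2)^{W/L}\det H .$$
Apply Lemma 4.1 to $H\le2L\mathbf 1$ for each of $U_1,\dots,U_r$. This gives
$$D\le e^{3W\log n/R}\,\alpha\gamma,\qquad\alpha=\prod_{i\notin S}\Big(1-w_i+\frac1n\Big),\qquad\gamma=\exp\Big(-\frac{\|B_{U_1}\|_2^2}{8L^2}\Big).$$

Given $K\subset S$, the points outside $K$ are distributed among $r+1$ sets of prescribed sizes. Distribute them independently instead, with probabilities proportional to these sizes, and denote the new mean by $\mathbb E'$. The prescribed sizes are the most probable ones, so they have probability at least $(n+1)^{-r}$. The change therefore costs a factor $Q$.

Put $t=(1+\theta_1)/2$. Since $\alpha\le e$ and $\gamma\le1$, Hölder's inequality gives
$$\mathbb E'\alpha\gamma\le e\,(\mathbb E'\alpha)^t(\mathbb E'\gamma)^{1-t}.$$
A point outside $K$ falls into $S$ with probability at most $p=o(1)$. By the concavity of $u\mapsto u^t$,
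$$(\mathbb E'\alpha)^t\le\prod_{i\notin K}\Big(1-t(1-p)w_i+\frac1n\Big)\le O(1)\prod_{i\notin K}(1-\theta_1w_i).$$

To estimate $\mathbb E'\gamma$, let $b_K=\|B_{K^c}\|_2$. By (6.2), $b_K^2\ge b^2-2L|K|$. A point outside $K$ falls into $U_1$ with probability $\beta\ge1/(2R)$, so the variable $V=\|B_{U_1}\|_2^2$ has mean $\beta^2b_K^2$.

Moving the point $i$ changes $V$ by at most $c_i=2\sum_{j\notin K}|b_{ij}|^2$, and $\sum_{i\notin K}c_i^2\le4Lb_K^2$ by (6.2). McDiarmid's inequality [11] states that $V\le\mathbb E'V-u$ has probability at most $\exp(-2u^2/\sum c_i^2)$. Taking $u=\mathbb E'V/2$, we obtain
$$\mathbb E'\gamma\le\exp\Big(-\frac{\beta^4b_K^2}{8L}\Big)+\exp\Big(-\frac{\beta^2b_K^2}{16L^2}\Big)\le2\exp\Big(-\frac{b_K^2}{128R^6}\Big).$$
This bound is trivial if $b_K=0$. Combining the estimates proves the lemma with $c=(1-t)/128$. ∎

**Proposition 6.2.** *If $x\ge R^{11}$, then $d_\lambda(A)<1$.*

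*Proof.* By Proposition 4.3, $d_\lambda(A)\le Q\,\mathbb E[D\,d_\nu(A_S)]$.

Suppose first that $b^2\ge n^{3/4}$. The trivial bound $d_\nu(A_S)\le k!$ and Lemma 6.1 with $K=\varnothing$ give
$$d_\lambda(A)\le Q\exp\big(3R\sqrt n\log n-cn^{3/4}R^{-6}\big)<1 .$$

From now on let $b^2<n^{3/4}$. Write $A=H+B$, where $H=G+\operatorname{diag}(1-w_i)\ge0$. By Lemma 3.2,
$$d_\nu(A_S)\le\sum_{\varphi:\ I\cup J\subset S}|B^\varphi|\sqrt{m_Im_J},\qquad m_I=d_\nu(\mathbf 1_I\oplus H_{S\setminus I}).\tag{6.3}$$
Expand $m_I$ in the diagonal summand of $H$. Proposition 4.4 and (6.1) then give
$$m_I=\sum_{T\subset S\setminus I}d_\nu(G_T\oplus\mathbf 1)\prod_{i\in S\setminus(I\cup T)}(1-w_i)\le Q\sum_{T\subset S\setminus I}\frac{(\theta n)^{|T|}}{(k)_{|T|}}\prod_{i\in T}w_i .\tag{6.4}$$

Let $M(I,J)$ be the mean of $Dm_I$, taken to be zero when $I\cup J\not\subset S$. For a term of (6.4) put $K=T\cup I\cup J$, $j=|T|$ and $h=|K\setminus T|$. Only sets with $|K|\le k$ occur. Since $(1-p)^{-k}=e^{O(R^2)}$,
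$$\mathbb P(K\subset S)=\frac{(k)_{j+h}}{(n)_{j+h}}\le Q\,\frac{(k)_j}{n^j}\,p^h .$$
Thus the falling factorials cancel, and Lemma 6.1 yields
$$M(I,J)\le Q\,e^{o(1)W-cb^2/R^6}\sum_{T\cap I=\varnothing}e^{|K|/R^4}\,p^{|K\setminus T|}\prod_{i\in T}\theta w_i\prod_{i\notin K}(1-\theta_1w_i).$$

The last sum factors over the points $i$. Put $\eta=\theta_1-\theta_2$, and note that $\theta e^{1/R^4}\le\theta_2$. The factor of a point $i$ is at most

- $1-\eta w_i\le e^{-\eta w_i}$, if $i\notin I\cup J$;
- $3p\,e^{-\eta w_i}$, if $i\in I$;
- $3(p+w_i)\,e^{-\eta w_i}$, if $i\in J\setminus I$.

Consequently, with $y_i=3\sqrt{p(p+w_i)}$,
$$\sqrt{M(I,J)M(J,I)}\le Q\,e^{(o(1)-\eta)W-cb^2/R^6}\,(3p)^{|I\cap J|}\prod_{i\in I\triangle J}y_i .$$

Multiply (6.3) by $D$, take the mean, and apply the Cauchy–Schwarz inequality to each term. Since $3pb\le9Rn^{-1/8}=o(1)$, Lemma 3.1 bounds the resulting sum over $\varphi$. Here
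$$2b|y|^2=18b\,(np^2+pW)=O(R^2b)+o(1)W .$$
Hence
$$d_\lambda(A)\le Q\exp\Big(-\frac{\eta W}2-\frac{cb^2}{R^6}+O(R^2b)\Big)\le\exp\Big(O(R^{10})-\frac{\eta W}2-\frac{cb^2}{2R^6}\Big).$$
By (6.2), one of $W$ and $b$ is at least $R^{11}/2$. In either case the exponent is negative. ∎

## 7. Hadamard partitions

**Theorem 7.1.** *For every $\varepsilon\in(0,1)$ there is $n_0$ such that the following holds for all $n\ge n_0$ and $\lambda\vdash n$.*

a) *If $\lambda_1\ge(\kappa+\varepsilon)\sqrt n$, then $\lambda$ is not a Hadamard partition.*

b) *If $\lambda_1\le(\kappa-\varepsilon)\sqrt n$ and the rank of $\lambda$ is at most $n^{1/120}$, then $\lambda$ is a Hadamard partition. For matrices with positive diagonal, equality in (1.2) holds only when the matrix is diagonal.*

*Proof.* a) By Lemma 2.1 there is $m\le\lambda_1$ with $m!\,(\lambda_1)_m>n^m$. The matrix from Proposition 2.2 then violates (1.2).

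b) If some $a_{ii}=0$, then $A$ has a zero row and both sides of (1.2) vanish. Otherwise we rescale $A$ to have unit diagonal. Propositions 5.1, 5.2 and 6.2 show that $d_\lambda(A)<1$ unless $A=\mathbf 1$. ∎

Hooks have rank one, so both parts of the theorem apply to them.

**Corollary 7.2.** *The greatest first part of a Hadamard partition of $n$ equals $(\kappa+o(1))\sqrt n$. The numbers $N_k$ satisfy (1.4).*

*Example 7.3.* A rectangular diagram with $m$ columns has rank at most $m$. So the partitions $(m^\ell)$ are Hadamard for all large $\ell$, uniformly in $m\le\ell^{1/119}$.

*Remark 7.4.* For the hook $(k,1^{n-k})$, the matrix from Proposition 2.2 gives
$$d_\lambda(A)=\frac{m!\,(k-1)_{m-1}}{(n-1)_{m-1}}.$$
The choice $m=k$ violates (1.2) only when $k\ge(e+o(1))\sqrt n$. The true threshold is attained by a smaller block, with $m\sim\xi k$.

*Remark 7.5.* Some restriction on the rank in part b) is necessary. The diagram with $m$ rows of length $2m$ has $\lambda_1=\sqrt{2n}$. By the formula on the left of (5.2), its character is positive on a transposition. Hence (1.2) fails for the direct sum of the $2\times2$ matrix of ones and an identity matrix. We have not optimized the exponent $1/120$, and we do not know whether rank $o(\sqrt n)$ suffices.
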